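\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\Type}{\mathsf{Type}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\idp}{\mathsf{idp}}
\newcommand{\inv}{^{-1}}
\newcommand{\transport}{\mathsf{transport}}
\newcommand{\ua}{\mathsf{ua}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ap}[1]{\mathsf{ap}_{#1}}
\newcommand{\defeq}{\mathrel{:=}}
\newcommand{\Sn}[1]{\mathbb{S}^{#1}}
\newcommand{\north}{\mathsf{north}}
\newcommand{\south}{\mathsf{south}}
\newcommand{\merid}{\mathsf{merid}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\Susp}{\Sigma}
\newcommand{\trunc}[2]{\lVert #2\rVert_{#1}}

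\title{Type families over spheres and $\pi_4(\Sn3)$ in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short constructive proof of Brunerie's theorem that $\pi_4(\Sn3)$ is the quotient of
  $\pi_3(\Sn2)\simeq\Z$ by the Whitehead product $[i_2,i_2]$, and more generally that $[i_n,i_n]$
  generates the kernel of the suspension map $\pi_{2n-1}(\Sn n)\to\pi_{2n}(\Sn{n+1})$ for all
  $n\ge2$. The proof applies one elementary construction of type families over spheres twice. It
  uses neither the James construction nor the Blakers--Massey theorem.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In this paper we give a new proof, in homotopy type theory, of the main theorem of \cite{james}:
\[\pi_4(\Sn3)\simeq\Z/\beta\Z,\]
where $\beta$ is the absolute value of the Whitehead product $[i_2,i_2]$ in $\pi_3(\Sn2)\simeq\Z$.
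As in that paper, the theorem is obtained from a statement about all spheres: for $n\ge2$, the map
$\varphi_{\Sn n}:\Sn n\to\Omega\Sn{n+1}$ is surjective on $\pi_{2n-1}$, with kernel generated by
$[i_n,i_n]$. In classical topology this goes back to Freudenthal and G.~W.~Whitehead
\cite{whitehead}.

The hard part is to show that the kernel contains nothing else. The idea is that this does not
require a description of $\Omega\Sn{n+1}$. It is enough to find a type $Y$ and maps
\[\Sn n\xrightarrow{\ \varphi_{\Sn n}\ }\Omega\Sn{n+1}\xrightarrow{\ r\ }Y\]
whose composite $j$ kills only the multiples of $[i_n,i_n]$ in $\pi_{2n-1}$. A map out of
$\Omega\Sn{n+1}$ can be obtained by transport in a type family over $\Sn{n+1}$, so we begin with a
way of building such families when the fiber is truncated (section \ref{sec:families}). We use it
first over $\Sn{2n}$, where the truncated total space provides $Y$ and $j$ (section
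\ref{sec:killing}). Since $j$ kills $[i_n,i_n]$, it extends to $\Sn n\times\Sn n$ (section
\ref{sec:whitehead}). This allows us to use the construction again, over $\Sn{n+1}$ and with fiber
$Y$, which provides $r$ (section \ref{sec:application}). The results that we take for granted are
listed in section \ref{sec:setting}, and they are all in the textbook \cite{hottbook}.

Brunerie's proof \cite{phd,james} identifies $\Omega\Susp A$ with the colimit of the James filtration
$(J_kA)$ and estimates the connectivity of its stages. It then presents $J_2\Sn n$ as a cofiber by
the $3\times3$-lemma, and computes $\pi_{2n-1}$ of this cofiber by the Blakers--Massey theorem.
W\"arn \cite{warn} has since given a general description of path spaces of pushouts, which is closely
related to the James construction and implies the Blakers--Massey theorem. The argument closest to
ours is that of Ljungstr\"om and M\"ortberg \cite{lm}. For $n=2$ they replace the full James
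construction by an encode-decode proof that $\Omega\trunc4{\Sn3}\simeq\trunc3{J_2\Sn2}$, and they keep
the cofiber description and the Blakers--Massey theorem. Our second family plays the role of their
family of codes. However, we need no decoding map and no inverse laws, the type $J_2\Sn n$ never
appears, and our first family does the work of the Blakers--Massey theorem. Another route to
$\pi_4(\Sn3)$ combines the computation of $\beta$ in \cite{lm} with Steenrod squares \cite{lw}; we use
no cohomology.

We do not reprove the results of \cite{james} on the James construction, which serve there as the
tool for the theorem. Like \cite{james}, we do not compute $\beta$; proofs that it is $2$ are given
in \cite{phd,lm,cagne}. The present proof has not been formalized.

Several of the ideas come from earlier work. The correspondence between maps $\Sn k\times Y\to Y$
and connecting maps of fibrations with fiber $Y$ is due to Gottlieb \cite{gottlieb}, and the family
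it leads to is a variant of the Hopf construction \cite[section 8.5]{hottbook}. The relations between
Whitehead products, commutators and extensions to a product are classical, and appear in type theory
in \cite{phd,symmetries,central}. The Eckmann--Hilton argument is used in \cite{lm} to show that
Whitehead products vanish after suspension. What we add is the observation that two uses of
Gottlieb's construction, on truncated types, determine the whole kernel.

\section{Remarks on the setting}\label{sec:setting}

We work in the type theory of \cite{hottbook}, without excluded middle or choice. The identity path
is written $\idp$, and paths are composed from left to right. The suspension $\Susp A$ has
constructors $\north$, $\south$ and $\merid:A\to\north=\south$, and is pointed by $\north$. We have
$\Sn{k+1}\defeq\Susp\Sn k$. For a type $A$ pointed by $\star_A$, we consider the pointed map
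\begin{align*}
  \varphi_A&:A\to\Omega\Susp A,\\
  \varphi_A(a)&\defeq\merid(a)\cdot\merid(\star_A)\inv.
\end{align*}
A type is $\ell$-connected if its $\ell$-truncation is contractible, and a map is $\ell$-connected if
all its fibers are. We use the following standard facts from \cite{hottbook}.

\begin{enumerate}
\item[(A)] \emph{Connected maps} (sections 7.3 and 7.5). If $g:V\to Y$ is $\ell$-connected and $P$ is
  a family of $\ell$-types over $Y$, then every section of $P\circ g$ is homotopic to $s\circ g$ for
  some section $s$ of $P$. The $\ell$-connected maps are closed under composition, include
  $X\to\trunc\ell X$, are $\ell'$-connected for $\ell'\le\ell$, and induce equivalences on
  $\ell$-truncations. If $X$ is $\ell$-connected, then its path types are $(\ell-1)$-connected, and
  hence so is any map $\Unit\to X$.

\item[(B)] \emph{Exactness} (section 8.4). If $F$ is the fiber of a pointed map $X\to Y$, then the
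  sequence $\pi_k(F)\to\pi_k(X)\to\pi_k(Y)$ is exact. An $\ell$-connected pointed map induces an
  isomorphism on $\pi_k$ for $k\le\ell$ and a surjection for $k=\ell+1$.

\item[(C)] \emph{Spheres} (sections 6.5, 8.2 and 8.6). Let $k\ge1$. The type of pointed maps
  $\Sn k\to Y$ is naturally equivalent to $\Omega^kY$, so we may represent elements of $\pi_k(Y)$ by
  such maps. The sphere $\Sn k$ is $(k-1)$-connected, and $\pi_k(\Sn k)\simeq\Z$ and
  $\pi_3(\Sn2)\simeq\Z$.

\item[(D)] \emph{Freudenthal suspension theorem} (theorem 8.6.4). For $k\ge1$, the map
  $\varphi_{\Sn k}:\Sn k\to\Omega\Sn{k+1}$ is $(2k-2)$-connected.

\item[(E)] \emph{Eckmann--Hilton} (theorem 2.1.6). Composition in $\Omega^2X$ is commutative.
\end{enumerate}

We write $i_k:\pi_k(\Sn k)$ for the class of the identity map. It is a generator, because the class
of any map $h$ is the image of $i_k$ under the endomorphism $\pi_k(h)$ of $\pi_k(\Sn k)\simeq\Z$.

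We will not have to check that homotopies preserve basepoints. Indeed, suppose that two pointed maps
into a $1$-connected type $Z$ are homotopic as unpointed maps. To make the homotopy pointed we need an
identification between two parallel paths of $Z$, and one merely exists since the path types of $Z$
are $0$-connected. Hence the two maps induce the same homomorphisms on homotopy groups and, if their
domain is a sphere, they represent the same class.

\section{Construction of type families over spheres}\label{sec:families}

The following proposition produces a type family over $\Sn{k+1}$ in which transport along the loops
$\varphi_{\Sn k}(x)$ takes prescribed values.

\begin{proposition}\label{family}
  Let $1\le k\le m$, let $Y$ be an $m$-type, and let $g:V\to Y$ be an $(m-k)$-connected map. Suppose
  we are given
  \begin{align*}
    \nu&:V\to\Sn k\to Y,\\
    q&:(v:V)\to\nu(v,\north)=g(v).
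  \end{align*}
  Then there is a family $E:\Sn{k+1}\to\Type$, with $E(\north)$ equal to $Y$ by definition, such that
  for all $v:V$ and $x:\Sn k$ we have
  \[\transport^E(\varphi_{\Sn k}(x),g(v))=\nu(v,x).\]
\end{proposition}

\begin{proof}
  For $y:Y$, consider the type
  \[P(y)\defeq\sum_{h:\Sn k\to Y}(h(\north)=y).\]
  It is equivalent to $\Omega^k(Y,y)$, so it is an $(m-k)$-type. The function
  $v\mapsto(\nu(v,-),q(v))$ is a section of $P\circ g$, hence by (A) it extends along $g$ to a section
  $s$ of $P$. For $x:\Sn k$ we define $\mu_x:Y\to Y$ by $\mu_x(y)\defeq\fst(s(y))(x)$. Then
  \[\mu_{\north}(y)=y\qquad\text{and}\qquad\mu_x(g(v))=\nu(v,x),\]
  the first by $\snd(s(y))$ and the second because $s$ is an extension.

  In particular $\mu_{\north}$ is an equivalence. Being an equivalence is a proposition and $\Sn k$ is
  $0$-connected, so every $\mu_x$ is an equivalence. By univalence we can define
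  \begin{align*}
    E(\north)&\defeq Y,\\
    E(\south)&\defeq Y,\\
    \ap E(\merid(x))&\defeq\ua(\mu_x).
  \end{align*}
  Transport along $\merid(x)\cdot\merid(\north)\inv$ is $\mu_{\north}\inv\circ\mu_x$. This is
  homotopic to $\mu_x$, so it sends $g(v)$ to $\nu(v,x)$.
\end{proof}

\section{Killing an element of a homotopy group}\label{sec:killing}

The usual way to kill an element of $\pi_m(X)$ is to attach a cell, and one then needs a theorem to
see that nothing more was killed. We instead make the element the image of a generator under the
connecting map of a fibration over $\Sn{m+1}$, so that the kernel can be read off from exactness.

\begin{proposition}\label{killing}
  Let $m\ge2$, let $X$ be a $1$-connected pointed type, and let $\omega:\Sn m\to X$ be a pointed map.
  Then there are a $1$-connected pointed $m$-type $Y$ and an $(m-1)$-connected pointed map $j:X\to Y$
  such that the kernel of $\pi_m(j)$ is generated by the class of $\omega$.
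\end{proposition}

\begin{proof}
  The map $X\to\trunc mX$ is $m$-connected, so it is an isomorphism on $\pi_m$ and its codomain is
  $1$-connected. We may therefore assume that $X$ is an $m$-type.

  The inclusion of the basepoint $g:\Unit\to X$ is $0$-connected. We apply proposition \ref{family} to
  it, with $k\defeq m$ and $\nu(\star_\Unit,x)\defeq\omega(x)$. We get a family $E$ over $\Sn{m+1}$
  with fiber $X$ at $\north$, such that the pointed map
  \begin{align*}
    \partial&:\Omega\Sn{m+1}\to X,\\
    \partial(p)&\defeq\transport^E(p,\star_X)
  \end{align*}
  satisfies $\partial(\varphi_{\Sn m}(x))=\omega(x)$ for all $x$.

  Let $T\defeq\sum_{t:\Sn{m+1}}E(t)$, pointed by $(\north,\star_X)$, and define $\iota:X\to T$ by
  $\iota(x)\defeq(\north,x)$. Up to reversing paths, the fiber of $\iota$ over $(t,y)$ is
  \[
    \sum_{x:X}\bigl((t,y)=(\north,x)\bigr)
    \;\simeq\;\sum_{p:t=\north}\;\sum_{x:X}\bigl(\transport^E(p,y)=x\bigr)
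    \;\simeq\;(t=\north),
  \]
  and under this equivalence the projection to $X$ sends $p$ to $\transport^E(p,y)$. Since
  $\Sn{m+1}$ is $m$-connected, it follows that $\iota$ is $(m-1)$-connected. Moreover, the fiber over
  the basepoint is $\Omega\Sn{m+1}$ with projection $\partial$. By (B), the kernel of $\pi_m(\iota)$
  is the image of $\pi_m(\partial)$.

  As $m\le2m-2$, the map $\varphi_{\Sn m}$ is an isomorphism on $\pi_m$ by (D) and (B). Hence
  $\pi_m(\Omega\Sn{m+1})$ is generated by the image of $i_m$, which is the class of $\varphi_{\Sn m}$.
  The image of $\pi_m(\partial)$ is thus generated by the class of $\partial\circ\varphi_{\Sn m}$,
  which is that of $\omega$.

  Finally, let $Y\defeq\trunc mT$ and let $j$ be the composite of $\iota$ with the $m$-connected map
  $T\to Y$. Then $j$ is $(m-1)$-connected, and $\pi_m(j)$ has the same kernel as $\pi_m(\iota)$. As
  $m-1\ge1$ and $X$ is $1$-connected, $Y$ is $1$-connected.
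\end{proof}

\section{Whitehead products and commuting loops}\label{sec:whitehead}

Let $A$ be a pointed type. The join $A*A$ has constructors $\inl,\inr:A\to A*A$ and
$\push(a,b):\inl(a)=\inr(b)$ for $a,b:A$. We define
\begin{align*}
  w_A&:A*A\to\Susp A,\\
  w_A(\inl(a))&\defeq\north,\\
  w_A(\inr(b))&\defeq\north,\\
  \ap{w_A}(\push(a,b))&\defeq\varphi_A(b)\cdot\varphi_A(a).
\end{align*}
This is the map $W_{A,A}:A*A\to\Susp A\vee\Susp A$ of \cite{james} followed by the folding map. The
Whitehead product $[i_n,i_n]:\pi_{2n-1}(\Sn n)$ is therefore, by its definition in \cite{james}, the
class of
\[\omega_n\defeq w_{\Sn{n-1}}\circ e:\Sn{2n-1}\to\Sn n,\]
where $e:\Sn{2n-1}\simeq\Sn{n-1}*\Sn{n-1}$ is the standard pointed equivalence
\cite[proposition 1.8.8]{phd}. We will use nothing about $e$ except that it is an equivalence.

In the next proposition the equations are ordinary identity types, and no coherence between the
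paths is assumed or claimed.

\begin{proposition}\label{commute}
  Let $f:\Susp A\to Z$ be a map, let $z\defeq f(\north)$, and define $\alpha:A\to z=z$ by
  $\alpha(a)\defeq\ap f(\varphi_A(a))$. Consider the following statements.
  \begin{enumerate}
  \item[\textup{(i)}] The map $f\circ w_A$ is homotopic to the constant map at $z$.
  \item[\textup{(ii)}] For all $a,b:A$ we have $\alpha(a)\cdot\alpha(b)=\alpha(b)\cdot\alpha(a)$.
  \item[\textup{(iii)}] There is a map $\nu:\Susp A\to\Susp A\to Z$ with $\nu(v,\north)=f(v)$ and
    $\nu(\north,x)=f(x)$ for all $v,x:\Susp A$.
  \end{enumerate}
  Then \textup{(i)} and \textup{(ii)} imply each other, and they imply \textup{(iii)}.
\end{proposition}

\begin{proof}
  By the induction principle of the join, a homotopy as in (i) amounts to two functions
  $u,u':A\to z=z$, its values on $\inl$ and $\inr$, together with paths
  \begin{equation}\label{eq:null}
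    u(a)=\alpha(b)\cdot\alpha(a)\cdot u'(b)\qquad\text{for all }a,b:A.
  \end{equation}
  Given (ii), we can take $u(a)\defeq\alpha(a)$ and $u'(b)\defeq\alpha(b)\inv$.

  Conversely, assume \eqref{eq:null} and let $c\defeq u'(\star_A)$. We have $\alpha(\star_A)=\idp$,
  so taking $b\defeq\star_A$ gives $u(a)=\alpha(a)\cdot c$, and in particular $u(\star_A)=c$. Taking
  $a\defeq\star_A$ then gives $u'(b)=\alpha(b)\inv\cdot c$. Now \eqref{eq:null} reads
  \[\alpha(a)\cdot c=\alpha(b)\cdot\alpha(a)\cdot\alpha(b)\inv\cdot c,\]
  and (ii) follows by cancelling $c$.

  It remains to deduce (iii) from (ii). Write $p(b)\defeq\ap f(\merid(b))$, so that
  $\alpha(b)=p(b)\cdot p(\star_A)\inv$. For each $a:A$ we define by induction
  \begin{align*}
    h_a&:(v:\Susp A)\to f(v)=f(v),\\
    h_a(\north)&\defeq\alpha(a),\\
    h_a(\south)&\defeq p(\star_A)\inv\cdot\alpha(a)\cdot p(\star_A).
  \end{align*}
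  Transport along $\merid(b)$ in the family $v\mapsto(f(v)=f(v))$ is conjugation by $p(b)$, so for
  $\merid(b)$ we have to show that
  \[p(b)\inv\cdot\alpha(a)\cdot p(b)=p(\star_A)\inv\cdot\alpha(a)\cdot p(\star_A).\]
  After composing with $p(b)$ on the left and $p(\star_A)\inv$ on the right, this is (ii). We then
  define
  \begin{align*}
    \nu(v,\north)&\defeq f(v),\\
    \nu(v,\south)&\defeq f(v),\\
    \ap{\nu(v,-)}(\merid(a))&\defeq h_a(v).
  \end{align*}
  The first equation of (iii) holds by definition. We prove the second by induction on $x$, using
  $\idp$ for $\north$ and $p(\star_A)$ for $\south$. The case of $\merid(a)$ is the equation
  $\alpha(a)\cdot p(\star_A)=p(a)$.
\end{proof}

\section{Application to the suspension map and to $\pi_4(\Sn3)$}\label{sec:application}

We can now determine the kernel of the suspension map.

\begin{proposition}\label{kernel}
  Let $n\ge2$. The homomorphism
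  \[\pi_{2n-1}(\varphi_{\Sn n}):\pi_{2n-1}(\Sn n)\to\pi_{2n-1}(\Omega\Sn{n+1})\simeq\pi_{2n}(\Sn{n+1})\]
  is surjective, and its kernel is the subgroup generated by $[i_n,i_n]$.
\end{proposition}

\begin{proof}
  Write $m\defeq2n-1$ and $\varphi\defeq\varphi_{\Sn n}$. The map $\varphi$ is $(m-1)$-connected by
  (D), so $\pi_m(\varphi)$ is surjective by (B). Note also that $\Sn n$ and $\Omega\Sn{n+1}$ are
  $(n-1)$-connected, hence $1$-connected.

  We first show that $[i_n,i_n]$ is in the kernel. The point $\varphi(\north)$ of $\Omega\Sn{n+1}$ is
  equal to $\idp$, so any two loops at this point commute by (E). Proposition \ref{commute}, applied
  to $f\defeq\varphi$, shows that $\varphi\circ w_{\Sn{n-1}}$ is homotopic to a constant map.
  Therefore the class of $\varphi\circ\omega_n$ is zero.

  For the other inclusion, we apply proposition \ref{killing} to $\omega_n:\Sn m\to\Sn n$. This gives
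  a $1$-connected $m$-type $Y$ and an $(m-1)$-connected pointed map $j:\Sn n\to Y$ such that the
  kernel of $\pi_m(j)$ is generated by $[i_n,i_n]$. It is enough to show that the kernel of
  $\pi_m(\varphi)$ is contained in that of $\pi_m(j)$.

  The class of $j\circ\omega_n$ is zero and $e$ is an equivalence, so there merely exists a homotopy
  from $j\circ w_{\Sn{n-1}}$ to the constant map at $j(\north)$. Our goal is a proposition, so we may
  assume that such a homotopy is given. By proposition \ref{commute} we obtain
  $\nu:\Sn n\to\Sn n\to Y$ with
  \[\nu(v,\north)=j(v)\qquad\text{and}\qquad\nu(\north,x)=j(x).\]
  The map $j$ is $(m-n)$-connected, so proposition \ref{family} applies with $k\defeq n$ and
  $g\defeq j$. It gives a family $E$ over $\Sn{n+1}$ with fiber $Y$ at $\north$, and we define
  \begin{align*}
    r&:\Omega\Sn{n+1}\to Y,\\
    r(p)&\defeq\transport^E(p,j(\north)).
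  \end{align*}
  This map is pointed because $j$ is, and for all $x:\Sn n$ we have
  \[r(\varphi(x))=\nu(\north,x)=j(x).\]
  Since $Y$ is $1$-connected, it follows that $\pi_m(j)=\pi_m(r)\circ\pi_m(\varphi)$. Hence every
  element of the kernel of $\pi_m(\varphi)$ is in the kernel of $\pi_m(j)$.
\end{proof}

The case $n=2$ is Brunerie's theorem.

\begin{corollary}\label{pi4s3}
  Fix an isomorphism $\theta:\pi_3(\Sn2)\simeq\Z$ and let $\beta\defeq|\theta([i_2,i_2])|$. Then
  \[\pi_4(\Sn3)\simeq\Z/\beta\Z,\]
  and more generally $\pi_{n+1}(\Sn n)\simeq\Z/\beta\Z$ for every $n\ge3$.
\end{corollary}

\begin{proof}
  By proposition \ref{kernel}, the composite of $\theta\inv$ with the suspension map is a surjective
  homomorphism $\Z\to\pi_4(\Sn3)$ with kernel $\beta\Z$. It induces the first isomorphism. For
  $n\ge3$ we have $n+1\le2n-2$, so $\pi_{n+1}(\Sn n)\simeq\pi_{n+2}(\Sn{n+1})$ by (D) and (B).
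\end{proof}

\end{document}
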